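\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sun}{\mathbb S_1}
\newcommand{\cP}{\mathcal P}
\newcommand{\M}{\mathscr M_\infty}
\newcommand{\one}{\mathbf 1}
\newcommand{\oo}[1]{\mathopen]#1\mathclose[}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arc}{Arc}

\title{Random recursive triangulations of the disk\\ via uniform sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chords with uniform endpoints are thrown successively in the unit disk, and each one is kept if it misses those kept before. Curien and Le Gall proved that the closure of the union of the kept chords is a maximal geodesic lamination of Hausdorff dimension $\beta+1$, where $\beta=(\sqrt{17}-3)/2$. They showed that it is coded by the scaling limit of the height process, which is H\"older continuous with every exponent less than $\beta$, and that it is the limit of two recursive models on the $n$-gon. We give short and self-contained proofs of all these results. Maximality follows from sampling four uniform points, and H\"older continuity from one application of Burkholder's inequality. No fragmentation theory is needed.
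\end{abstract}

\section{Introduction}

The aim of this article is to give elementary proofs of the theorems of Curien and Le Gall \cite{CLG} on the random recursive triangulation of the disk. The model is the following. Chords are thrown one at a time in the closed unit disk, and their endpoints, called feet, are independent and uniform on the unit circle $\sun$. A chord is \emph{kept} if it meets no previously kept chord. Write $L_n$ for the union of the chords kept among the first $n$ throws, and
\[
L_\infty=\overline{\bigcup_{n\ge1}L_n}.
\]
The four theorems below are Theorems 1.1--1.4 of \cite{CLG}.

The first one counts chords. Let $N(L_n)$ be the number of chords of $L_n$, and let the height $H_n(1,x)$ be the number of those that meet the chord $[1x]$. Throughout,
\[
\beta=\frac{\sqrt{17}-3}{2}
\]
is the positive root of $\beta^2+3\beta-2=0$.

\begin{theorem}\label{th:asy}
{\rm(i)} Almost surely, $n^{-1/2}N(L_n)\to\sqrt\pi$.

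{\rm(ii)} There is a random process $(\M(x),x\in\sun)$, H\"older continuous with every exponent less than $\beta$, such that for each $x\in\sun$,
\[
n^{-\beta/2}H_n(1,x)\longrightarrow\M(x)\qquad\text{a.s.}
\]
\end{theorem}

In \cite{CLG}, the convergence in (ii) is obtained in probability. The proof there rests on limit theorems for fragmentations \cite{BD,BG}, on an absolute continuity argument that passes from a uniform point to a fixed one, and on integral equations for all the moments of $\M$. Broutin and Sulzbach \cite{BS15} later constructed $\M$ as the limit of an explicit martingale. Using a contraction argument in the supremum norm, and an exact formula for the mean derived from generating functions, they proved that the convergence is almost surely uniform in $x$. We do not recover this uniformity.

We take their martingale as our starting point. Burkholder's inequality bounds its $L^p$ norm in terms of the square root of the same norm, and H\"older continuity follows. One $L^2$ estimate then gives both (i) and the case of a uniform point in (ii). The triangle inequality for heights handles a fixed point.

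The second theorem describes $L_\infty$. Two chords \emph{cross} if their four feet are distinct and alternate around the circle. A geodesic lamination is a closed union of noncrossing chords, where points of $\sun$ count as degenerate chords. It is \emph{maximal} if no chord can be added to it.\footnote{This is the sense in which maximality for inclusion is proved in \cite[Section 5.2]{CLG}. Laminations must be compared as families of chords, because the closed disk is itself a union of parallel chords.} For $0\le s\le t<1$, the arc between $x=e^{2i\pi s}$ and $y=e^{2i\pi t}$ is $\Arc(x,y)=\Arc(y,x)=\{e^{2i\pi r}:s\le r\le t\}$.

\begin{theorem}\label{th:cod}
Almost surely, $L_\infty$ is a maximal geodesic lamination, and it is the union of the chords $[xy]$ that satisfy
\begin{equation}\label{eq:cod}
\M(x)=\M(y)=\min_{\Arc(x,y)}\M .
\end{equation}
\end{theorem}

Maximality is the hard part. It is deduced in \cite[Lemma 5.5]{CLG} from the extinction of a branching process with infinitely many types, which records the number of boundary arcs of each region of the disk. Curien and Peres \cite{CP} showed that this process is critical, which explains why the argument is delicate. The treatment of the lamination in \cite{BS15} relies in part on \cite{CLG}. See also \cite{BS16}, where the degrees of points in the dual tree are studied within a general theory of self-similar real trees.

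We avoid the branching process altogether. Mark four uniform points on the circle. With positive probability, the first chord splits them into two pairs. If it does not, contract the side that contains at most one of them: what remains is a circle with four uniform marks. So some kept chord splits the four points into two pairs, and this fact implies maximality in a few lines.

\begin{theorem}\label{th:dim}
Almost surely, the Hausdorff dimension of $L_\infty$ is $\beta+1$.
\end{theorem}

Here we keep the plan of \cite{CLG}: the upper bound comes from a covering by regions, and the lower bound from the H\"older property. Indexing the regions by generation rather than by time reduces the upper bound to a first moment. For the lower bound, a direct slicing argument replaces the appeal to Le Gall and Paulin \cite{LGP}.

The last theorem concerns the polygon whose vertices are the $n$th roots of unity. To build $\Lambda_n$, draw $n-3$ diagonals in succession, each uniform among the new diagonals that cross none of the previous ones. To build $\widetilde\Lambda_n$, reveal the vertices in uniform random order. Whenever the vertex just revealed can be joined to an earlier unmatched vertex by a diagonal disjoint from those already drawn, draw such a diagonal. In each case the symbol denotes the union of the diagonals drawn.

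\begin{theorem}\label{th:dis}
Both $\Lambda_n$ and $\widetilde\Lambda_n$ converge in distribution to $L_\infty$ for the Hausdorff distance.
\end{theorem}

Several ideas below are borrowed. The recursive decomposition, the one-point case of Lemma~\ref{lem:unif}, the use of rotations together with Kolmogorov's criterion, and the reduction of Theorems \ref{th:cod} and \ref{th:dis} to maximality come from \cite{CLG}. The martingale of Section~\ref{sec:Z} is that of \cite{BS15}; it is built on the first moment computed in \cite{CLG}, and has an analogue for quadtrees \cite{BNS}. The expansion of the mean in Lemma~\ref{lem:mean} is known \cite{BS15}, and Proposition~\ref{prop:L2} is an instance of the contraction method \cite{Ros}. We prove all of these facts here. Besides basic probability, we quote only Burkholder's inequality and Kolmogorov's criterion.

Section~\ref{sec:rec} sets up the recursion and contains the sampling lemma. Section~\ref{sec:Z} constructs the limiting process, and Section~\ref{sec:asy} proves Theorem~\ref{th:asy}. Theorems \ref{th:cod}, \ref{th:dim} and \ref{th:dis} are proved in Sections \ref{sec:lam}, \ref{sec:dim} and \ref{sec:dis}, respectively.

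\section{The recursive structure}\label{sec:rec}

\subsection{The first chord}

We identify $s\in[0,1]$ with $e^{2i\pi s}$, and write $\lambda$ for Lebesgue measure and $\|\cdot\|_p$ for the norm of $L^p(\PP)$. The letter $C$ denotes a finite constant whose value may change.

Let the throws occur at the jump times $\tau_1<\tau_2<\cdots$ of an independent Poisson process of rate $1$, and call $\cP$ the resulting Poisson process of chords. Let $N_t$ be the number of chords kept by time $t$, and let $D_t(s)$ be the number of those whose feet $a<b$ satisfy $a<s<b$.

The first chord arrives at time $\tau=\tau_1$ and has feet $U<V$. For $i\in\{0,1\}$, set
\[
A_0=[0,1]\setminus\oo{U,V},\qquad A_1=[U,V],\qquad m_i=\lambda(A_i),\qquad K_i(s)=\frac{\lambda(A_i\cap[0,s])}{m_i}.
\]
On $A_1$, the map $K_0$ is constant and equal to $\Psi=U/m_0$. The pair $(U,m_0)$ is uniform on $\{0<u<m<1\}$. Hence $m_0$ has density $2m$, and $\Psi$ is uniform and independent of $m_0$.

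A later throw with one foot in each $A_i$ is rejected. Take the later throws with both feet in $A_i$, apply $K_i$ to their feet and $t\mapsto m_i^2(t-\tau)$ to their times, and call the result $\cP^i$. Then $\cP^0$ and $\cP^1$ are independent copies of $\cP$, independent of $(\tau,U,V)$. A superscript $i$ will mean that an object is computed from $\cP^i$.

Since $K_i$ is monotone, the kept chords of $\cP$ are $[UV]$ and the preimages of the kept chords of $\cP^0$ and $\cP^1$. Moreover, $s$ lies between the feet of such a preimage if and only if $K_i(s)$ lies between the feet of its image. Therefore
\begin{equation}\label{eq:rec}
N_{\tau+t}=1+\sum_{i=0,1}N^i_{m_i^2t},\qquad
D_{\tau+t}(s)=\one_{\{U<s<V\}}+\sum_{i=0,1}D^i_{m_i^2t}(K_i(s)).
\end{equation}

\subsection{Fragments}

Iterating, we attach a copy $\cP^u$ of $\cP$ to every finite word $u$ on $\{0,1\}$. The feet $(U^u,V^u)$ of the first chords of these copies are i.i.d. Define the \emph{fragments} $A_u$ recursively from $A_\varnothing=[0,1]$. Given $A_u$, put $m_u=\lambda(A_u)$ and $K_u(s)=\lambda(A_u\cap[0,s])/m_u$. Let $a_u<b_u$ be the preimages of $U^u,V^u$ under $K_u$, which a.s.\ are unique and interior to $A_u$, and set
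\[
A_{u0}=A_u\setminus\oo{a_u,b_u},\qquad A_{u1}=A_u\cap[a_u,b_u].
\]
The kept chords are exactly the chords $[a_ub_u]$. Those with $|u|<n$ cut the disk into $2^n$ regions, whose traces on the circle are the fragments of generation $n$. The fragment $A_u$ is a union of at most $|u|+1$ closed intervals, and it is determined by the pairs $(U^v,V^v)$ for the strict prefixes $v$ of $u$. In particular it is independent of $\cP^u$. Finally, $m_{uv}=m_um^u_v$ and $K_{uv}=K^u_v\circ K_u$.

\subsection{Sampling uniform points}

Let $\xi_1,\dots,\xi_j$ be independent uniform points of $[0,1]$, independent of $\cP$, and let $J=\{k:U<\xi_k<V\}$.

\begin{lemma}\label{lem:unif}
Given $(m_0,J)$, the variables $\Psi$, $(K_0(\xi_k))_{k\notin J}$ and $(K_1(\xi_k))_{k\in J}$ are independent and uniform on $[0,1]$.
\end{lemma}

\begin{proof}
Given $(U,V,J)$, the points $\xi_k$ are independent, each uniform on $A_0$ or on $A_1$, and $K_i$ maps the uniform law on $A_i$ to the uniform law on $[0,1]$. The law of $J$ given $(U,V)$ depends only on $m_0$, so $\Psi$ is still uniform given $(m_0,J)$.
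\end{proof}

The next lemma is the key to Theorem~\ref{th:cod}.

\begin{lemma}\label{lem:sep}
Let $j=2$ or $3$. Almost surely, there is a word $u$ such that exactly two of the points $\xi_1,\dots,\xi_j$ belong to $\oo{a_u,b_u}$.
\end{lemma}

\begin{proof}
Let $q$ be the probability of failure. If $\#J=2$, the first chord succeeds. If $\#J\le1$, then the points $K_0(\xi_1),\dots,K_0(\xi_j)$ are again independent and uniform by Lemma~\ref{lem:unif}, because $K_0(\xi_k)=\Psi$ for $k\in J$. Failure then implies failure for these points and $\cP^0$, which has conditional probability $q$. If $\#J=3$, the same holds with $K_1$ and $\cP^1$. Thus $q\le\PP[\#J\ne2]\,q$, and $q=0$.
\end{proof}

We also record what Lemma~\ref{lem:unif} says about a single uniform point $\xi$. Set $I=\one_{\{U<\xi<V\}}$ and $\xi^0=K_0(\xi)$. Set $\xi^1=K_1(\xi)$ if $I=1$; otherwise $K_1(\xi)\in\{0,1\}$, and we let $\xi^1$ be a fresh uniform variable. Then
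\begin{equation}\label{eq:copies}
(\cP^0,\xi^0)\text{ and }(\cP^1,\xi^1)\text{ are independent copies of }(\cP,\xi),\text{ independent of }(\tau,m_0,I).
\end{equation}
We have $\E[I]=1/3$, and $\E[f(m_0)+If(m_1)]=\int_0^1f\,d\mu$ with $\mu(dm)=2m(2-m)\,dm$. The moments
\[
\hat\mu(p)=\int_0^1m^p\,\mu(dm)=\frac{2p+8}{(p+2)(p+3)}
\]
are strictly decreasing in $p\ge0$, and $\hat\mu(\beta)=1$.

\section{The limiting height process and its continuity}\label{sec:Z}

\subsection{A martingale}

Let $h(s)=(s(1-s))^\beta$, and define
\[
Z_n(s)=\sum_{|u|=n}\phi_u(s),\qquad \phi_u(s)=m_u^\beta\,h(K_u(s)).
\]
If $x$ and $y$ are the measures of the parts of $A_u$ to the left and to the right of $s$, then
\[
\phi_u(s)=\varphi(x,y):=(1/x+1/y)^{-\beta},
\]
with $\varphi=0$ on the axes. The function $\varphi$ is nondecreasing in each variable, and $\varphi(x,y)\le\min(x,y)^\beta$.

\begin{lemma}\label{lem:harm}
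For fixed $A_u$ and $s$, the average of $\phi_{u0}(s)+\phi_{u1}(s)$ over $(U^u,V^u)$ is $\phi_u(s)$.
\end{lemma}

\begin{proof}
The two feet may fall both to the left of $s$, both to the right, or one on each side. Adding the three contributions, we see that the claim is
\[
\int_0^x2x'\varphi(x',y)\,dx'+\int_0^y2y'\varphi(x,y')\,dy'+4\int_0^x\!\!\int_0^y\varphi(x',y')\,dy'dx'=(x+y)^2\varphi(x,y).
\]
Both sides are continuous and vanish on the axes, so it suffices to compare their mixed derivatives for $x,y>0$. Applying $\partial_x\partial_y$ to the right side minus the left side gives
\[
(x+y)^2\varphi_{xy}+2(x\varphi_x+y\varphi_y)-2\varphi=\bigl(\beta(\beta+1)+2\beta-2\bigr)\varphi=0.\qedhere
\]
\end{proof}

List the words by increasing length and reveal the pairs $(U^u,V^u)$ in this order. By the lemma, the variables $d_u=\phi_{u0}(s)+\phi_{u1}(s)-\phi_u(s)$ are martingale differences. They satisfy $|d_u|\le\phi_u(s)$, since $0\le\phi_{ui}(s)\le\phi_u(s)$. So
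\[
Z_n(s)=h(s)+\sum_{|u|<n}d_u
\]
is a nonnegative martingale. We call its almost sure limit $Z(s)$. Note that $Z(0)=Z(1)=0$.

\subsection{Moments and H\"older continuity}

\begin{proposition}\label{prop:Z}
We have $\E[Z(s)]=h(s)$ and $\sup_s\|Z(s)\|_2<\infty$. The process $Z$ has a modification that is H\"older continuous with every exponent less than $\beta$. For this modification, almost surely,
\begin{equation}\label{eq:Zrec}
Z(s)=\sum_{|u|=n}m_u^\beta\,Z^u(K_u(s))\qquad\text{for all }n\ge0\text{ and }s\in[0,1].
\end{equation}
\end{proposition}

\begin{proof}
Fix $0<\gamma<\beta$ and $p\ge2/(\beta-\gamma)$. Let $m^*_k=\max_{|u|=k}m_u$. Since $\E[m_0^2+m_1^2]=2/3$,
\[
\E\bigl[(m_k^*)^{(\beta-\gamma)p}\bigr]\le\E\sum_{|u|=k}m_u^2=(2/3)^k.
\]
We have $\phi_u(s)\le\min(s,m_u)^\beta\le s^\gamma m_u^{\beta-\gamma}$, and hence $\sum_{|u|=k}d_u^2\le s^\gamma(m_k^*)^{\beta-\gamma}Z_k(s)$. By the Cauchy--Schwarz inequality, and because $\|Z_k(s)\|_p$ is nondecreasing in $k$,
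\[
\Bigl\|\sum_{|u|<n}d_u^2\Bigr\|_{p/2}\le\sum_{k<n}s^\gamma(2/3)^{k/p}\|Z_k(s)\|_p\le Cs^\gamma\|Z_n(s)\|_p.
\]
Burkholder's inequality \cite{Bur} states that $\|\sum d_u\|_p\le C_p\|\sum d_u^2\|_{p/2}^{1/2}$ for martingale differences. It yields
\[
\|Z_n(s)\|_p\le s^\gamma+C\bigl(s^\gamma\|Z_n(s)\|_p\bigr)^{1/2}.
\]
As $Z_n(s)\le2^n$, the norm is finite, and so $\|Z_n(s)\|_p\le Cs^\gamma$ uniformly in $n$ and $s$. This proves the first two assertions.

For $x,y\in[0,1]$ we have $|h(x)-h(y)|\le(|x-y|\,|1-x-y|)^\beta\le h(|x-y|)$. Thus, for $r<s$,
\[
|Z_n(s)-Z_n(r)|\le\sum_{|u|=n}m_u^\beta\,h\bigl(K_u(s)-K_u(r)\bigr).
\]
Each term on the right is $\varphi$ evaluated at the measures of $A_u$ on the two sides of the chord $[rs]$. The collection of fragments of generation $n$ does not depend on the origin chosen on the circle. By rotational invariance, the right side therefore has the law of $Z_n(s-r)$. It follows that
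\[
\E|Z(s)-Z(r)|^p\le C|s-r|^{\gamma p}.
\]
By Kolmogorov's criterion \cite[Theorem I.2.1]{RY}, such a bound gives a modification that is H\"older continuous with every exponent less than $\gamma-1/p$. Let $\gamma\uparrow\beta$ and $p\to\infty$.

Finally, $Z_{n+k}(s)=\sum_{|u|=n}m_u^\beta Z_k^u(K_u(s))$, and $K_u(s)$ is independent of $\cP^u$. Letting $k\to\infty$ gives \eqref{eq:Zrec} a.s.\ for each $s$, and then for all $s$ by continuity.
\end{proof}

From now on, $Z$ denotes this modification. It is also H\"older continuous as a function on $\sun$.

\section{Asymptotics for the number of chords and the heights}\label{sec:asy}

We treat two counting processes at once:
\begin{itemize}
\item[(a)] $Y_t=N_t$, with $I=1$, $\alpha=1$ and $\nu(dm)=2\,dm$;
\item[(b)] $Y_t=D_t(\xi)$, with $I=\one_{\{U<\xi<V\}}$, $\alpha=\beta$ and $\nu=\mu$.
\end{itemize}
In both cases $\E[f(m_0)+If(m_1)]=\int_0^1f\,d\nu$ and $\int_0^1m^\alpha\nu(dm)=1$. By \eqref{eq:rec} and \eqref{eq:copies},
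\begin{equation}\label{eq:Y}
Y_{\tau+t}=I+Y^0_{m_0^2t}+I\,Y^1_{m_1^2t},
\end{equation}
where $Y^0,Y^1$ are independent copies of $Y$, independent of $(\tau,m_0,I)$.

\subsection{The mean}

\begin{lemma}\label{lem:mean}
There is a constant $c>0$ such that $\E[Y_t]-ct^{\alpha/2}$ is bounded on $\mathbb R_+$. In case {\rm(a)}, $c=\sqrt\pi$.
\end{lemma}

\begin{proof}
The function $y(t)=\E[Y_t]$ is nondecreasing and $1$-Lipschitz, and $y(0)=0$. Conditioning on $\tau$ in \eqref{eq:Y} gives $y(t)=\int_0^te^{r-t}F(r)\,dr$, where $F(r)=\E[I]+\int y(m^2r)\,\nu(dm)$. Hence
\begin{equation}\label{eq:ode}
y'(t)+y(t)=\E[I]+\int_0^1y(m^2t)\,\nu(dm).
\end{equation}

In case (a), Gronwall's lemma shows that \eqref{eq:ode} has only one solution with $y(0)=0$. Comparing coefficients identifies it as
\[
y(t)=\sum_{k\ge1}\frac{(-1)^{k-1}t^k}{k!\,(2k-1)}=\int_0^1\frac{1-e^{-tx^2}}{x^2}\,dx .
\]
The same integral over $\mathbb R_+$ equals $\sqrt{\pi t}$, and the difference is at most $1$.

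In case (b), write \eqref{eq:ode} as $y(t)=z(t)+\int y(m^2t)\,\mu(dm)$, where $z=\frac13-y'$. The function $z$ is bounded, and the equation shows that $|z(t)|\le2t$. Iterate the equation. After $k$ steps the remainder is at most $t\hat\mu(2)^k$, which tends to $0$. So
\[
y(t)=z(t)+\int_0^1z(m^2t)\,\rho(dm),
\]
where $\rho$ is the sum of the multiplicative convolution powers of $\mu$ of orders $k\ge1$. For $p>\beta$, the $p$th moment of $\rho$ is
\[
\frac{\hat\mu(p)}{1-\hat\mu(p)}=\frac{2p+8}{(p-\beta)(p+\beta+3)}=\frac{c_1}{p-\beta}+\frac{c_2}{p+\beta+3}
\]
for suitable constants $c_1,c_2$. Thus $\rho(dm)=(c_1m^{-\beta-1}+c_2m^{\beta+2})\,dm$, and
\[
y(t)=c_1t^{\beta/2}\int_0^{\sqrt t}z(x^2)\,x^{-\beta-1}dx+O(1)=ct^{\beta/2}+O(1),
\]
with $c=c_1\int_0^\infty z(x^2)x^{-\beta-1}dx$. If $c\le0$, then $y$ increases to a finite limit $\ell$. Since $\mu$ has mass $4/3$, equation \eqref{eq:ode} then gives $y'(t)\to(1+\ell)/3>0$, which is absurd.
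\end{proof}

\subsection{Fluctuations}

With the constant $c$ of case (b), define
\[
\M(e^{2i\pi s})=\kappa Z(s),\qquad \kappa=c\Big/\int_0^1h(s)\,ds .
\]
Let $\zeta=\sqrt\pi$ in case (a) and $\zeta=\kappa Z(\xi)$ in case (b). In both cases $\zeta\in L^2$, $\E[\zeta]=c$, and $\zeta=m_0^\alpha\zeta^0+Im_1^\alpha\zeta^1$. The last identity is $m_0+m_1=1$ in case (a), and follows from \eqref{eq:Zrec} in case (b).

\begin{proposition}\label{prop:L2}
We have $\|Y_t-t^{\alpha/2}\zeta\|_2\le Ct^{\alpha/3}$ for all $t>0$, and $t^{-\alpha/2}Y_t\to\zeta$ almost surely.
\end{proposition}

\begin{proof}
Set $X_t=Y_t-t^{\alpha/2}\zeta$ and $v(t)=\|X_t\|_2$. By \eqref{eq:Y},
\[
X_t=X^0_{m_0^2t}+I\,X^1_{m_1^2t}+\eta_t,\qquad \eta_t=I-(Y_{\tau+t}-Y_t).
\]
Given $\tau$, the number of throws between times $t$ and $t+\tau$ is at most $1$ plus a Poisson variable of mean at most $\tau$. So $\|\eta_t\|_2\le C$. Given $(m_0,I)$, the variables $X^0_{m_0^2t}$ and $X^1_{m_1^2t}$ are independent, and their means are bounded by Lemma~\ref{lem:mean}. The cross term in the square of their sum is therefore bounded, and
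\[
v(t)\le C+\Bigl(\int_0^1v(m^2t)^2\,\nu(dm)\Bigr)^{1/2}.
\]
The quantity $\Gamma_T=\sup_{0<t\le T}t^{-\alpha/3}v(t)$ is finite, since $v(t)\le\sqrt{t+t^2}+Ct^{\alpha/2}$. Let $\theta=(\int m^{4\alpha/3}\nu(dm))^{1/2}<1$. Applied for $1\le t\le T$, the last display gives $\Gamma_T\le\max(\Gamma_1,C+\theta\,\Gamma_T)$. Hence $\Gamma_T$ is bounded in $T$, which is the first assertion.

Since $\alpha>1/2$, the bound $\E[(t^{-\alpha/2}Y_t-\zeta)^2]\le Ct^{-\alpha/3}$ is summable along $t_k=k^6$. This gives almost sure convergence along $(t_k)$. It extends to all $t$ because $Y$ is monotone and $t_{k+1}/t_k\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:asy}}

We have $N(L_n)=N_{\tau_n}$ and $\tau_n/n\to1$ a.s., so part (i) is case (a) of Proposition~\ref{prop:L2}.

For part (ii), fix $s\in\oo{0,1}$, the case $s=0$ being trivial. Almost surely $H_n(1,e^{2i\pi s})=D_{\tau_n}(s)$, so we need to show that $t^{-\beta/2}D_t(s)\to\kappa Z(s)$. By case (b) and Fubini's theorem, a.s.\ this convergence holds at Lebesgue-almost every point. The same is true of the processes $D',Z'$ obtained by moving the origin of the circle to $s$.

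A chord that separates just one of $s$ and $r$ from $0$ must separate $s$ from $r$. Hence $|D_t(r)-D_t(s)|\le D'_t(r-s)$ whenever $r>s$ and neither point is a foot. It follows that a.s., for almost every $r\in\oo{s,1}$,
\[
\limsup_{t\to\infty}\bigl|t^{-\beta/2}D_t(s)-\kappa Z(s)\bigr|\le\kappa\,|Z(r)-Z(s)|+\kappa\,Z'(r-s).
\]
The right side tends to $0$ as $r\downarrow s$. The H\"older property was proved in Proposition~\ref{prop:Z}.\qed

\section{The limiting lamination}\label{sec:lam}

\subsection{Maximality}

Call a chord \emph{free} if it crosses no kept chord. By compactness, $L_\infty$ is the union of all limits of sequences of kept chords. Since crossing is an open condition, these limits are free and do not cross one another. The converse is the content of the next statement.

\begin{proposition}\label{prop:max}
Almost surely, $\sun\subset L_\infty$ and every nondegenerate free chord is a limit of kept chords. Consequently, $L_\infty$ is the union of all free chords, and it is a maximal lamination.
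\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sep} with $j=3$, some kept chord has two of the points $0,\xi_1,\xi_2,\xi_3$ on each side. By rotational invariance and Fubini's theorem, a.s.\ the quadruples of points of $\sun$ that are split into two pairs by a kept chord have full measure. In particular they are dense. Choosing such a quadruple inside an arbitrary arc shows that the feet of kept chords are dense, so $\sun\subset L_\infty$.

Let $[xy]$ be free, with $x\ne y$. Choose such a quadruple with $x^\pm$ close to $x$ and $y^\pm$ close to $y$, in the cyclic order $x^-,x,x^+,y^-,y,y^+$. The kept chord that splits it has its feet in two opposite arcs among the four that it determines. These cannot be the arcs $x^+y^-$ and $y^+x^-$, for the chord would then cross $[xy]$. So its feet lie in the short arcs $x^-x^+$ and $y^-y^+$, and it is as close to $[xy]$ as we wish.
\end{proof}

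\subsection{The coding}

\begin{lemma}\label{lem:pos}
Almost surely, $Z>0$ on $\oo{0,1}$, and $Z(a_u)=Z(b_u)<Z(s)$ for every word $u$ and every $s\in\oo{a_u,b_u}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:Zrec} with $n=|u|+1$. A fragment $A_v$ of generation $n$ either lies in $[a_u,b_u]$ or avoids $\oo{a_u,b_u}$. In the first case $Z^v\circ K_v$ vanishes at $a_u$ and $b_u$. In the second it is constant on $[a_u,b_u]$. Keeping only the terms $v=u0$ and $v=u1$ in the lower bounds, we get for $s\in[a_u,b_u]$,
\begin{equation}\label{eq:pos}
Z(a_u)=Z(b_u)\ge m_{u0}^\beta Z^{u0}(\Psi^u),\qquad Z(s)-Z(a_u)\ge m_{u1}^\beta Z^{u1}(K_{u1}(s)).
\end{equation}

By \eqref{eq:Zrec} and \eqref{eq:copies}, the probability $q=\PP[Z(\xi)=0]$ satisfies $q=\frac23q+\frac13q^2$. Since $\E[Z(\xi)]>0$, we have $q<1$, and so $q=0$. As $\Psi^u$ is uniform and independent of $Z^{u0}$, \eqref{eq:pos} shows that $Z>0$ on every $[a_u,b_u]$. By Lemma~\ref{lem:sep} with $j=2$, almost every pair of points lies in one of these intervals, so they cover $\oo{0,1}$. Hence $Z>0$ on $\oo{0,1}$, and the same holds for every $Z^{u1}$. For $s\in\oo{a_u,b_u}$ we have $0<K_{u1}(s)<1$, and the second inequality in \eqref{eq:pos} completes the proof.
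\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cod}]
Let $\mathcal C$ be the closed set of pairs $0\le s\le t\le1$ such that $Z(s)=Z(t)=\min_{[s,t]}Z$. Since $Z>0$ on $\oo{0,1}$, the pairs with $t=1$ contribute only the degenerate chord $\{1\}$. So the chords $[st]$, $(s,t)\in\mathcal C$, are exactly those that satisfy \eqref{eq:cod}.

By Lemma~\ref{lem:pos}, $\mathcal C$ contains every $(a_u,b_u)$, so the union of these chords contains $L_\infty$. Conversely, let $(s,t)\in\mathcal C$. If $a_u<s<b_u<t$, then $Z(s)>Z(b_u)\ge\min_{[s,t]}Z$, a contradiction. The case $s<a_u<t<b_u$ is excluded in the same way. Thus $[st]$ is free, and Proposition~\ref{prop:max} gives both $[st]\subset L_\infty$ and maximality.
\end{proof}

\section{Computing the Hausdorff dimension}\label{sec:dim}

We prove the two bounds in Theorem~\ref{th:dim} separately.

\subsection*{Upper bound}

Fix $\gamma>\beta$, and let $\ell_u=\max A_u-\min A_u$. This is the measure of the set $\{s:0<K_u(s)<1\}$. By \eqref{eq:copies} and induction on $n$,
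\[
\E\sum_{|u|=n}\ell_u\,m_u^\gamma=\E\sum_{|u|=n}m_u^\gamma\,\one_{\{0<K_u(\xi)<1\}}=\hat\mu(\gamma)^n,\qquad\text{where }\hat\mu(\gamma)<1 .
\]
For $\varepsilon>0$, let $L^\varepsilon$ be the union of the free chords $[st]$ with $t-s\ge\varepsilon$. If both feet of a free chord lie in $A_u$, then both lie in $A_{u0}$ or both lie in $A_{u1}$. So, for every $n$, each chord of $L^\varepsilon$ has its feet in a fragment $A_u$ with $|u|=n$ and $\ell_u\ge\varepsilon$.

Such a fragment consists of at most $n+1$ intervals of length at most $m_u$. The chords joining two given intervals stay within distance $2\pi m_u$ of a single chord, so they are covered by $C/m_u$ disks of diameter $Cm_u$. We obtain a covering of $L^\varepsilon$ for which the sum of the diameters to the power $1+\gamma$ is at most
\[
C(n+1)^2\varepsilon^{-1}\sum_{|u|=n}\ell_u\,m_u^\gamma .
\]
The expectation of this bound is summable in $n$, so the bound tends to $0$ a.s. Hence $\dim L^\varepsilon\le1+\gamma$. Since $L_\infty=\sun\cup\bigcup_kL^{1/k}$, we get $\dim L_\infty\le1+\beta$.

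\subsection*{Lower bound}

This part is pathwise, and the constants depend on $Z$. Fix $0<\gamma<\beta$ and set $z=Z(1/2)>0$. For $y\in[z/3,2z/3]$, let $c_y$ be the chord joining the endpoints of the component of $\{Z>y\}$ that contains $1/2$. These chords are pairwise disjoint, and they lie in $L_\infty$ by Theorem~\ref{th:cod}. Each of the two arcs cut off by $c_y$ contains a point, namely $0$ or $1/2$, where $Z$ differs from $y$ by at least $z/3$. By uniform continuity, the lengths of the chords $c_y$ are bounded below by some $\delta>0$.

Let $x,x'$ be the feet of $c_y$, and let $w\in\sun$. In a triangle inscribed in the unit circle, the altitude from $w$ to the side $xx'$ is $|w-x|\,|w-x'|/2$. One of the two factors is at least $\delta/2$, so
\[
\dist(w,c_y)\ge\frac\delta4\,\min(|w-x|,|w-x'|).
\]
The H\"older property of $Z$ now gives $|Z(w)-y|\le C\dist(w,c_y)^\gamma$. The distance between two disjoint segments of the plane is attained at an endpoint of one of them. Therefore
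\[
|y-y'|\le C\dist(c_y,c_{y'})^\gamma .
\]

Cover $L_\infty$ by countably many sets $B_k$, with diameters $r_k$. By the last display, the values of $y$ for which $c_y$ meets $B_k$ lie in an interval $T_k$ of length at most $Cr_k^\gamma$. Every $c_y$ is covered, so $\sum_kr_k\one_{T_k}(y)\ge\delta$ on $[z/3,2z/3]$. Integrating in $y$ yields $C\sum_kr_k^{1+\gamma}\ge\delta z/3$. Thus $\dim L_\infty\ge1+\gamma$, and Theorem~\ref{th:dim} follows.\qed

\section{The discrete models}\label{sec:dis}

To prove Theorem~\ref{th:dis}, we start with a consequence of Proposition~\ref{prop:max}. Suppose that each $F_n$ is a finite union of noncrossing chords, and that every kept chord is the limit of a sequence of chords $c_n$ of $F_n$. Then $F_n\to L_\infty$ for the Hausdorff distance. Indeed, any subsequential limit $F$ contains $L_\infty$. Conversely, every point of $F$ lies on a subsequential limit of chords of the sets $F_n$. That limit is free, because crossing is an open condition, and so it lies in $L_\infty$.

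It remains to construct couplings with this property. We round a point $s$ to the vertex $\lceil ns\rceil/n$ of the $n$-gon.

For $\Lambda_n$, round the feet of every throw. Accept the rounded chord if it is a new diagonal that crosses no diagonal accepted before. This is rejection sampling, and it produces a set with the law of $\Lambda_n$. Fix $k$. Almost surely, for $n$ large, the $2k$ feet of the first $k$ throws round to distinct, nonadjacent vertices in the same cyclic order. The first $k$ decisions are then the same as in the continuous model. So every kept chord is a limit of chords of $\Lambda_n$.

For $\widetilde\Lambda_n$, take independent uniform points $\xi_1,\xi_2,\dots$ of the circle. Join $\xi_k$ to an earlier unmatched point whenever this can be done without meeting a previous chord. Each region of the disk is then created with no unmatched point, and is split by the next two points that fall in it. These are independent and uniform on its trace on the circle, independently for disjoint regions. So the resulting family of chords has the law of $([a_ub_u])_u$, and we may take it as our family of kept chords.

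Rounding the points $\xi_k$ and deleting repetitions lists the vertices in uniform random order, which defines $\widetilde\Lambda_n$. As before, for fixed $k$ and large $n$, the first $k$ steps of the two constructions agree. So every kept chord is a limit of chords of $\widetilde\Lambda_n$, and the proof is complete.\qed

\end{document}
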